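# Automorphisms of adjoint Chevalley groups over commutative rings: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunina's theorem states that every automorphism of an adjoint Chevalley group of rank at least 2 over a commutative ring is standard, provided 2 is invertible in types $A_2,B_l,C_l,F_4$ and 6 is invertible in type $G_2$. We give a short proof in which one cocycle computation over a field replaces all the matrix calculations over local rings. The computation also shows that the statement needs a correction: it is false in types $A_3$ and $D_4$ over $\mathbb Z/8$. We prove it as stated in every other type. In types $A_3$ and $D_4$ we determine all automorphisms over every commutative ring, and hence exactly when the statement holds.

## 1. Introduction

Let $\Phi$ be a reduced irreducible root system of rank at least 2, and let $G$ be the adjoint Chevalley–Demazure group scheme of type $\Phi$. Rings are commutative with 1. The elementary group $E(R)\le G(R)$ is generated by the root elements $x_\alpha(t)$. Call $R$ *admissible* if $1/2\in R$ when $\Phi=A_2,B_l,C_l,F_4$, and $1/6\in R$ when $\Phi=G_2$.

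Let $\mathcal A=\operatorname{Aut}(G)$, the semidirect product of $G$ and the constant group scheme of diagram symmetries. An element of $\mathcal A(R)$ is the product of an element of $G(R)$ and a graph automorphism, which may vary over a decomposition of $R$ by idempotents. An automorphism of $E(R)$ or $G(R)$ is *standard* if it has the form
$$g\mapsto a\,\sigma_*(g)\,a^{-1},\qquad a\in\mathcal A(R),\quad \sigma\in\operatorname{Aut}(R).$$
Thus it is a composition of ring, graph and strictly inner automorphisms. Central automorphisms are trivial here, by Lemma 2.

### Previous results

Over fields, standardness is due to Steinberg, Humphreys and Borel–Tits [S1, H, BT]. Petechuk [P] treated $\mathrm{GL}_n$ and $\mathrm{SL}_n$, $n\ge4$, over commutative rings. Klyachko [K] treated Chevalley groups over $\mathbb Q$-algebras and similar rings.

Bunina [B1, Theorem 1] states that all automorphisms of $E(R)$ and $G(R)$ are standard for every admissible $R$; see [B3] for other isogeny types. Her proof rests on six earlier papers on local rings and on further matrix calculations in types $A_2$, $B_2$, $G_2$ and $A_3$.

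Gvozdevsky [G] gave a scheme-theoretic proof for a large class of isotropic groups. It assumes $1/2\in R$ in all types. It uses a long commutator computation to prove that an auxiliary scheme is smooth, together with Voronetsky's description of root subgroups by centralizers. Bunina and Makadiya [BM] treat twisted groups when $1/2\in R$, starting from separate local papers, and find exceptional automorphisms in types ${}^2A_3$ and ${}^2A_4$.

### Results

**Theorem A.** *Let $R$ be admissible. If $\Phi$ is $A_3$ or $D_4$, assume also that $1/2\in R$. Then every automorphism of $E(R)$ and of $G(R)$ is standard.*

The extra assumption cannot simply be dropped. To describe what happens without it, put
$$\mathfrak z(R)=\{z\in R:\ z^2=0,\ \ zt^2=zt\ \text{ for all }t\in R\}.$$
Taking $t=-1$ shows that $2z=0$. For $z\in\mathfrak z(R)$, let $R_z$ be the set $R$ with its usual multiplication and the addition
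$$t\oplus t'=t+t'+ztt'.$$
This is a ring: the negative of $t$ is $-t+zt$, and distributivity follows from $zt^2=zt$.

**Theorem B.** *Let $\Phi$ be $A_3$ or $D_4$, and let $R$ be any ring. For $z\in\mathfrak z(R)$ there are explicit isomorphisms $\Theta_z:G(R_z)\to G(R)$, with $\Theta_0=\mathrm{id}$, such that the automorphisms of $E(R)$ and of $G(R)$ are exactly the maps*
$$g\mapsto a\,\Theta_z(\sigma_*(g))\,a^{-1},$$
*where $a\in\mathcal A(R)$, $z\in\mathfrak z(R)$, and $\sigma:R\to R_z$ is a ring isomorphism. Such a map is standard if and only if $z=0$.*

So in these two types the statement of [B1] holds if and only if $R\not\cong R_z$ for every nonzero $z\in\mathfrak z(R)$. It holds if $R$ is reduced, if 2 is not a zero divisor, or if $R$ has no residue field $\mathbb F_2$, since then $\mathfrak z(R)=0$. It holds if $2=0$ in $R$, since then $1\oplus1=z$. **It fails for $R=\mathbb Z/8$**, as we check directly in §6.1. The two theorems therefore prove [B1, Theorem 1] in every case in which it is true.

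### What is new and what is borrowed

The simplification is Proposition 5, a direct proof that $H^1(E(\mathbb Z),\operatorname{Lie}G_k)=0$ for admissible fields $k$, with the two exceptions above in characteristic 2. Together with the lemmas of Hensel and Nakayama, it replaces the whole local theory. We use no explicit matrices and no earlier result on automorphisms or centralizers over rings, apart from the structure theorem (N) below. The proof of Theorem A ends in §5. To my knowledge, the counterexample and Theorem B are also new.

The outline is Bunina's, following Petechuk: reduce modulo maximal ideals, normalize the images of the $x_\alpha(1)$, and recover the ring. Deducing rigidity from $H^1=0$ goes back to Weil [W]; see [AB] for related results over complete local rings with finite residue field. Infinitesimal lifting and descent are used in [G], and Lemma 7 is a form of the gluing principle in [BM]. Recognizing root subgroups as centralizers is a known idea [BMP], and we prove the easy case that we need.

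## 2. Notation and quoted results

We use two classical theorems, which are also inputs to [B1].

**(F)** [S1, S2, H, BT] *For admissible fields $k,k'$, the group $E(k)$ is simple, and every isomorphism $E(k')\to E(k)$ has the form $g\mapsto a\rho_*(g)a^{-1}$, with $a\in\mathcal A(k)$ and $\rho:k'\to k$ a field isomorphism.*

**(N)** [T, V, A] *For admissible $R$, the subgroup $E(R)$ is characteristic in $G(R)$. Every proper normal subgroup of $E(R)$ lies in the kernel of reduction modulo some maximal ideal.*

We also use the basic theory of Chevalley group schemes [S2, C]. The Lie algebra of $G$ is
$$\mathfrak g=\mathfrak t\oplus\bigoplus_{\alpha\in\Phi}\mathbb Ze_\alpha,\qquad \mathfrak t=\operatorname{Hom}(\mathbb Z\Phi,\mathbb Z),$$
with $[e_\alpha,e_{-\alpha}]=h_\alpha$ and $[e_\alpha,e_\beta]=N_{\alpha\beta}e_{\alpha+\beta}$. Over an admissible ring, $N_{\alpha\beta}$ is a unit whenever $\alpha+\beta\in\Phi$, and for every $\alpha$ some root takes a unit value on $h_\alpha$.

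The scheme $\mathcal A$ is smooth and affine and acts faithfully on the Lie algebra $\mathfrak g$. The map $G\to\mathrm{GL}(\mathfrak g)$ is a closed immersion. We regard all group elements as operators on $\mathfrak g$.

If $J$ is an ideal of a ring $S$ and $J^2=0$, then $v\mapsto1+\operatorname{ad}v$ identifies $\mathfrak g\otimes J$ with the kernel of $G(S)\to G(S/J)$. We write $1+v$ for $1+\operatorname{ad}v$, so that $g(1+v)g^{-1}=1+gv$.

Let $\operatorname{lev}(g)$ be the ideal generated by the entries of $g-1$. It is finitely generated and invariant under conjugation. Two elements $g,g'$ commute modulo $\operatorname{lev}(g)\operatorname{lev}(g')$. Since $x_\alpha(t)h=h-t\alpha(h)e_\alpha$ for $h\in\mathfrak t$, and $\alpha(h)=1$ for some $h$, we have $\operatorname{lev}(x_\alpha(t))=(t)$.

Put
$$x_\alpha=x_\alpha(1),\qquad D_\alpha=x_\alpha-1,\qquad \Gamma=E(\mathbb Z)=\langle x_\alpha:\alpha\in\Phi\rangle.$$
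The elements $w_\alpha=x_\alpha x_{-\alpha}^{-1}x_\alpha$ lift the reflections and permute the root elements, up to the sign of the parameter. The element $\eta_\alpha=w_\alpha^2$ fixes $\mathfrak t$ and multiplies $e_\beta$ by $(-1)^{\beta(h_\alpha)}$.

Write a vector as $v=v^0+\sum v^\gamma e_\gamma$, where $v^0$ is its $\mathfrak t$-component. The only components of $D_\beta v$ that can be nonzero are
$$
\begin{aligned}
(D_\beta v)^0&=v^{-\beta}h_\beta,\\
(D_\beta v)^\beta&=-v^{-\beta}-\beta(v^0),\\
(D_\beta v)^{\beta+\gamma}&=N_{\beta\gamma}v^\gamma+m\,v^{\gamma-\beta}+m'\,v^{\gamma-2\beta}\qquad(\gamma,\ \beta+\gamma\in\Phi).
\end{aligned}\tag{1}
$$
Here $m,m'$ are integers, and terms not indexed by roots are omitted.

In simply laced systems all roots count as long. Let $\alpha$ be long. Then $\beta(h_\alpha)\in\{0,\pm1\}$ for $\beta\ne\pm\alpha$. The root subgroups of $\alpha$ and $\beta$ commute when $(\alpha,\beta)\ge0$. Finally,
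$$(D_\alpha v)^\gamma=0\quad\text{if }(\alpha,\gamma)\le0.\tag{2}$$

## 3. Homomorphisms that fix the elements $x_\alpha$

All rings in §§3–5 are admissible.

**Lemma 1.** *Let $v\in\mathfrak g_S$.*

*(a) If $x_\beta v=v$, then $\beta(v^0)=0$, and $v^\gamma=0$ whenever $\beta+\gamma\in\Phi\cup\{0\}$.*

*(b) If $\alpha$ is long and $x_\beta v=v$ for all $\beta$ with $(\alpha,\beta)\ge0$, then $v\in Se_\alpha$.*

*Proof.* Part (a) follows from (1), going up each $\beta$-string from its bottom.

For (b), let $\gamma\ne\alpha$. Apply (a) with $\beta=-\gamma$ if $(\alpha,\gamma)\le0$, and with $\beta=\alpha-\gamma$ otherwise. This gives $v^\gamma=0$. By (a), every root vanishes on $v^0$, so $v^0=0$. ∎

**Lemma 2.** *If $a\in\mathcal A(S)$ commutes with every $x_\beta$, then $a=1$.*

*Proof.* Fix a long root $\alpha$. By Lemma 1, $ae_\alpha=\lambda e_\alpha$ for a unit $\lambda$. The module $\ker(a-\lambda)$ is $\Gamma$-stable, so it contains $e_\gamma$ for all long $\gamma$. If there are short roots, then $\operatorname{ad}e_\beta=\log x_\beta$ is a polynomial in $x_\beta$ over $S$, so the module contains the short root vectors too.

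Applying $a$ to $[e_\beta,e_\gamma]=N_{\beta\gamma}e_{\beta+\gamma}$ gives $\lambda=1$. For $h\in\mathfrak t$, the vector $u=ah-h$ now commutes with every $e_\beta$. Hence $u^{-\beta}=0$ and $\beta(u^0)=0$ for all $\beta$, so $u=0$. ∎

**Lemma 3.** *Let $(S,\mathfrak n)$ be local and let $\alpha$ be long. Suppose that $g\in G(S)$ commutes with all $x_\beta$ with $(\alpha,\beta)\ge0$, and that $g\bmod\mathfrak n$ lies in $x_\alpha(S/\mathfrak n)$. Then $g\in x_\alpha(S)$.*

*Proof.* Choose $h\in\mathfrak t$ with $\alpha(h)=1$. We have
$$(gx_\alpha(t)h)^\alpha=(gh)^\alpha-t\,(ge_\alpha)^\alpha,$$
and $(ge_\alpha)^\alpha$ is a unit. After multiplying $g$ by a suitable $x_\alpha(t)$, we may therefore assume $(gh)^\alpha=0$. Then $J=\operatorname{lev}(g)$ lies in $\mathfrak n$.

Modulo $\mathfrak nJ$ we have $g=1+v$, and $v$ is a multiple of $e_\alpha$ by Lemma 1. The condition $(gh)^\alpha=0$ forces $v=0$. Thus $J=\mathfrak nJ$, and $J=0$ by Nakayama's lemma. ∎

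**Proposition 4.** *Let $\psi:E(R)\to G(R')$ be a homomorphism with $\psi(x_\alpha)=x_\alpha$ for all $\alpha$. Suppose that, modulo each maximal ideal of $R'$, it is induced by a ring homomorphism. Then $\psi=\sigma_*$ for a ring homomorphism $\sigma:R\to R'$. If $\psi$ is injective and its image contains $E(R')$, then $\sigma$ is bijective.*

*Proof.* Root subgroups are closed subschemes, so membership in them can be checked locally. For long $\alpha$, Lemma 3 therefore gives
$$\psi(x_\alpha(t))=x_\alpha(\sigma(t)),\tag{3}$$
where $\sigma$ is additive and $\sigma(1)=1$. Since $\psi$ fixes the $w_\beta$, formula (3) for one root implies it, with the same $\sigma$, for all roots of that length.

Suppose there are short roots. Take a base $\alpha$ (long), $\beta$ (short) of a subsystem $B_2$ or $G_2$. In the first case, apply $\psi$ to
$$[x_\alpha(t),x_\beta]=x_{\alpha+\beta}(\pm t)\,x_{\alpha+2\beta}(\pm t).$$
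This gives (3) for the short root $\alpha+\beta$.

In $G_2$, the commutator formula for the long roots shows that $\sigma$ is multiplicative. Up to long root factors with parameters in $\mathbb Z[t]$, the commutator $[x_\alpha(t),x_\beta]$ equals $u(t)=x_{\alpha+\beta}(\pm t)x_{\alpha+2\beta}(\pm t)$. So $\psi(u(t))=u(\sigma(t))$. The identity
$$u(t)\,\eta_\alpha u(t)\eta_\alpha^{-1}=x_{\alpha+2\beta}(\pm2t)\,x_{2\alpha+3\beta}(\pm3t^2)$$
then gives (3) for the short root $\alpha+2\beta$.

Thus (3) holds for all roots in all types. Comparing the factors $x_{\alpha+\beta}(N_{\alpha\beta}tt')$ in the commutator formula shows that $\sigma$ is multiplicative.

If $\psi$ is injective, so is $\sigma$. All matrices in the image of $\psi$ have entries in $\sigma(R)$, so if the image contains $x_\alpha(R')$, then $\sigma$ is surjective. ∎

## 4. The cocycle computation

A *cocycle* is a map $c:\Gamma\to\mathfrak g_k$ with $c(gg')=c(g)+gc(g')$. The *coboundary* of $v\in\mathfrak g_k$ is $g\mapsto gv-v$. A cocycle is determined by the vectors $c_\alpha=c(x_\alpha)$.

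**Proposition 5.** *Let $k$ be an admissible field. Then $H^1(\Gamma,\mathfrak g_k)=0$, except possibly when $\operatorname{char}k=2$ and $\Phi$ is $A_3$ or $D_4$. In those cases, every cocycle satisfies $c_\alpha^{-\delta}=\delta(c_\alpha^0)$ for all orthogonal roots $\alpha,\delta$, and it is a coboundary if this scalar vanishes for one such pair.*

*Proof.* Note that in characteristic 2 the system $\Phi$ is simply laced of rank at least 3.

If $g\in\Gamma$ commutes with $x_\alpha$, then $(g-1)c_\alpha=D_\alpha c(g)$. In particular, for $\alpha$ long and $(\alpha,\beta)\ge0$,
$$D_\beta c_\alpha=D_\alpha c_\beta.\tag{4}$$
The $\mathfrak t$-component of this equation is
$$c_\alpha^{-\beta}h_\beta=c_\beta^{-\alpha}h_\alpha.\tag{5}$$
For $\beta=\delta\perp\alpha$, its $e_\delta$-component is, by (1) and (2),
$$c_\alpha^{-\delta}=-\delta(c_\alpha^0).\tag{6}$$

**Step 1: if $\alpha$ is long and $(\alpha,\gamma)<0$, then $c_\alpha^\gamma=0$.**

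Let $\beta$ be any root with $\beta(h_\alpha)=1$. We must treat $\gamma=-\alpha$ and $\gamma=-\beta$. The $e_{\beta-\alpha}$-component of (4) gives $c_\alpha^{-\alpha}=0$.

In characteristic 2, applying $\alpha$ to (5) gives $c_\alpha^{-\beta}=0$. Otherwise, the $e_{-\beta}$-component of $(\eta_\alpha-1)c_\alpha=D_\alpha c(\eta_\alpha)$ gives $2c_\alpha^{-\beta}=0$.

**Step 2: $c_\alpha^0\in kh_\alpha$ for every root $\alpha$.**

By (1), the projection $\mathfrak g_k\to\mathfrak t_k/kh_\beta$ is $x_\beta$-invariant. Let $w$ be a product of elements $w_\gamma$, with $wx_\alpha w^{-1}=x_\beta^{\pm1}$. Projecting the identity $c(x_\beta^{\pm1})=wc_\alpha+(1-x_\beta^{\pm1})c(w)$ gives, with the same sign,
$$wc_\alpha^0\equiv\pm c_\beta^0\pmod{kh_\beta}.\tag{7}$$

Suppose $\operatorname{char}k\ne2$. If some $\alpha(h_\gamma)$ is odd, then $\eta_\gamma$ inverts $x_\alpha$, and (7) gives $2c_\alpha^0\in kh_\alpha$. Otherwise $\alpha$ is a long root of $C_l$, $l\ge2$. For $\delta\perp\alpha$, apply $\delta$ to (5) with $\beta=\delta$. This gives $c_\alpha^{-\delta}=0$, so $\delta(c_\alpha^0)=0$ by (6). The positive long roots of $C_l$ are mutually orthogonal and form a basis of $\mathfrak t_k^*$. Hence $c_\alpha^0\in kh_\alpha$.

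Suppose $\operatorname{char}k=2$. We first find orthogonal roots $\alpha,\delta$ with $\delta(c_\alpha^0)=0$. In types $A_3$ and $D_4$ this is the hypothesis. In the other types, the roots orthogonal to $\alpha$ form a system $A_{l-2}$ ($l\ge4$), $A_1+D_{l-2}$ ($l\ge5$), $A_5$, $D_6$ or $E_7$. It contains roots $\delta,\delta'$ with $\delta'(h_\delta)=1$. Apply $\delta'$ to (5) with $\beta=\delta$, and use (6).

The roots not orthogonal to $\alpha$ span a subspace invariant under the Weyl group, hence the whole space. So there is a root $\beta$ with $\beta(h_\alpha)=1$ and $\delta(h_\beta)=\pm1$. Put $\gamma=\alpha-\beta$. On the subgroup $\langle x_\beta,x_\gamma\rangle$, the map
$$g\mapsto c(g)^0\bmod(kh_\beta+kh_\gamma)$$
is a homomorphism to an abelian group. It therefore kills $x_\alpha=[x_\beta,x_\gamma]^{\pm1}$. Since $h_\gamma=h_\alpha-h_\beta$, we get $c_\alpha^0\in kh_\alpha+kh_\beta$. Applying $\delta$ shows that $c_\alpha^0\in kh_\alpha$. By (7), the same holds for all roots.

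**Step 3: after subtracting a coboundary, $c_\alpha\in ke_\alpha$ for long $\alpha$.**

At $x_\alpha$, the coboundary of $\sum a_\beta e_{-\beta}$ has $\mathfrak t$-component $a_\alpha h_\alpha$. By Step 2 we may thus assume that $c_\alpha^0=0$ for *all* roots $\alpha$.

Let $\alpha$ be long. Step 1 and (6) give $c_\alpha^\gamma=0$ whenever $(\alpha,\gamma)\le0$. Every remaining root $\gamma\ne\alpha$ has the form $\alpha-\beta$ with $\beta(h_\alpha)=1$. By (5), $c_\beta^{-\alpha}=0$. The $e_\alpha$-component of (4) now reads
$$N_{\beta\gamma}c_\alpha^\gamma=-c_\beta^{-\alpha}-\alpha(c_\beta^0)=0.$$

**Step 4: $c_\beta\in ke_\beta$ for short $\beta$.**

Here $\operatorname{char}k\ne2$. Let $L(\beta)$ be the set of long roots $\alpha$ with $(\alpha,\beta)\ge0$. By (4) and Step 3, $x_\alpha$ fixes $c_\beta$ for every $\alpha\in L(\beta)$. So if $c_\beta^\gamma\ne0$, Lemma 1(a) gives $L(\beta)\subseteq L(\gamma)$.

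If $\gamma$ is short, these two sets have the same size and are equal. Then the numbers $\beta(h_\alpha),\gamma(h_\alpha)\in\{0,\pm1\}$ agree for all long $\alpha$, so $\gamma=\beta$. If $\gamma$ is long, then $-\gamma\notin L(\beta)$, so $\beta(h_\gamma)=1$. In particular, $x_\beta$ fixes $c_\beta$.

It remains to exclude such a long root $\gamma$. On $\langle x_\gamma,x_{-\gamma}\rangle$, the cocycle takes values in the span of $e_\gamma,h_\gamma,e_{-\gamma}$, which $\eta_\gamma$ fixes pointwise. Thus $2c(\eta_\gamma)=c(\eta_\gamma^2)=0$. Since $\eta_\gamma$ inverts $x_\beta$, it follows that
$$\eta_\gamma c_\beta=c(x_\beta^{-1})=-c_\beta.$$
The $e_\gamma$-component gives $c_\beta^\gamma=0$.

**Step 5: conclusion.**

Now $c_\alpha=\lambda_\alpha e_\alpha$ for all $\alpha$. Subtracting the coboundary of an element of $\mathfrak t_k$, we may assume $\lambda_\alpha=0$ for the simple roots.

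The homomorphism $g\mapsto(1+\varepsilon c(g))g$ from $\Gamma$ to $G(k[\varepsilon]/(\varepsilon^2))$ sends $x_\alpha$ to $x_\alpha(1+\varepsilon\lambda_\alpha)$. The commutator formula gives $\lambda_{\alpha+\beta}=\lambda_\alpha+\lambda_\beta$ whenever $\alpha+\beta\in\Phi$. So $\lambda$ vanishes on the positive roots. Comparing with $\lambda_\beta=\lambda_{\alpha+\beta}+\lambda_{-\alpha}$ gives $\lambda_{-\alpha}=-\lambda_\alpha$. Hence $c=0$. ∎

## 5. Proof of Theorem A

**Lemma 6.** *Let $(S,\mathfrak n)$ be a henselian local ring with residue field $k$. Let $C$ be a complement to the coboundaries in the space of cocycles $\Gamma\to\mathfrak g_k$. Let $\psi:\Gamma\to G(S)$ be a homomorphism with $\psi(x_\alpha)\equiv x_\alpha\pmod{\mathfrak n}$ for all $\alpha$. After conjugating $\psi$ by an element of $G(S)$ congruent to 1 modulo $\mathfrak n$, we have*
$$\psi(x_\alpha)\equiv(1+c_\alpha)x_\alpha\pmod{\mathfrak nJ},\qquad c\in C\otimes_kJ/\mathfrak nJ,$$
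*where $J=\sum_\alpha\operatorname{lev}(\psi(x_\alpha)x_\alpha^{-1})$ is formed from the conjugated map. In particular, if $C=0$, then $\psi(x_\alpha)=x_\alpha$ for all $\alpha$.*

*Proof.* Put $M=\operatorname{End}(\mathfrak g)^\Phi$, and embed the cocycles in $M_k$ by $c\mapsto(\operatorname{ad}c_\alpha)_\alpha$. Consider the morphism
$$\Delta:G_S\to M_S,\qquad \Delta(g)=\bigl(g\psi(x_\alpha)g^{-1}x_\alpha^{-1}-1\bigr)_\alpha.$$
Over $k$ it vanishes at 1, and its differential there sends $v$ to the coboundary of $-v$. By Lemma 1, this differential is an isomorphism onto the coboundaries.

Choose a linear map $\ell:M_S\to S^{\dim G_k}$ whose reduction kills $C$ and is bijective on the coboundaries. Then $\ell\circ\Delta$ is étale at $1\in G(k)$. Hensel's lemma gives $g\equiv1$ with $\ell(\Delta(g))=0$. Conjugate $\psi$ by this $g$.

Modulo $\mathfrak nJ$, we can write $\psi(y)=(1+c(y))y$ for $y\in\Gamma$, where $c$ is a cocycle with values in $\mathfrak g_k\otimes_kJ/\mathfrak nJ$. It is killed by $\ell$, so it lies in $C\otimes_kJ/\mathfrak nJ$. If $C=0$, then $J=\mathfrak nJ$, and $J=0$ by Nakayama's lemma. ∎

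For a maximal ideal $\mathfrak m$ of $R$, let $R_{\mathfrak m}^h$ be the henselization of $R_{\mathfrak m}$. It is faithfully flat over $R_{\mathfrak m}$, its maximal ideal is generated by $\mathfrak m$, and its residue field is $R/\mathfrak m$.

**Lemma 7.** *Suppose that an affine $R$-scheme $\operatorname{Spec}Q$ has at most one point over every $R$-algebra, and has a point over every $R_{\mathfrak m}^h$. Then it has a point over $R$.*

*Proof.* Put $S=R_{\mathfrak m}^h$. There is exactly one point over every $S$-algebra, so $S\to Q\otimes_RS$ is an isomorphism by Yoneda's lemma. By faithful flatness, $R_{\mathfrak m}\to Q_{\mathfrak m}$ is an isomorphism for every $\mathfrak m$. Hence so is $R\to Q$. ∎

**Proof of Theorem A.** Let $\varphi\in\operatorname{Aut}E(R)$, let $\mathfrak m$ be a maximal ideal, and put $k=R/\mathfrak m$. The composite of $\varphi$ with reduction maps $E(R)$ onto the simple group $E(k)$. By (N), its kernel is the kernel of reduction modulo some maximal ideal. By (F),
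$$\varphi(g)\bmod\mathfrak m=\bar a\,\rho_*(g)\,\bar a^{-1}\tag{8}$$
for some $\bar a\in\mathcal A(k)$ and some surjective ring homomorphism $\rho:R\to k$.

By smoothness, $\bar a$ lifts to $\mathcal A(R_{\mathfrak m}^h)$. Proposition 5 and Lemma 6 then show that the equations
$$\varphi(x_\alpha)=ax_\alpha a^{-1}\qquad(\alpha\in\Phi)$$
have a solution $a\in\mathcal A(R_{\mathfrak m}^h)$. By Lemma 2, they have at most one solution over any $R$-algebra. By Lemma 7, they have a solution $a\in\mathcal A(R)$.

Replace $\varphi$ by $g\mapsto a^{-1}\varphi(g)a$, which is an automorphism of $E(R)$ by (N). Now $\varphi$ fixes every $x_\alpha$, so $\bar a=1$ in (8) by Lemma 2. Proposition 4 gives $\varphi=\sigma_*$ with $\sigma\in\operatorname{Aut}R$.

Finally, let $\varphi\in\operatorname{Aut}G(R)$. It preserves $E(R)$ by (N), so we may assume that it is the identity on $E(R)$. For $g\in G(R)$, normality gives $\varphi(g)x_\alpha\varphi(g)^{-1}=gx_\alpha g^{-1}$ for all $\alpha$. By Lemma 2, $\varphi(g)=g$. ∎

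## 6. Types $A_3$ and $D_4$

From now on $\Phi$ is $A_3$ or $D_4$, so every ring is admissible.

### 6.1. The counterexample

The exceptions come from the following splittings. They do not appear in the list given in [Va, §1.4], so we verify them in full.

**Lemma 8.** *The reduction $G(\mathbb Z/4)\to G(\mathbb F_2)$ has a homomorphic section $s$.*

*Proof.* We define a free $\mathbb Z/4$-module $L$ with the quadratic form $q(y)=(y,y)/2$, and a group $H$ acting on it.

For $D_4$, let $L$ be the $E_8$ root lattice modulo 4. Let $H$ be the rotation subgroup of the Weyl group of $E_8$.

For $A_3=D_3$, let $\Lambda=\{y\in\mathbb Z^8:\sum y_i=0\}$ and $v=(1,\dots,1,-7)$. Then $(v,\Lambda)\subseteq8\mathbb Z$ and $q(v)=28$. So $q\bmod4$ descends to $L=\Lambda/(4\Lambda+\mathbb Zv)$, which is free of rank 6. Let $H$ be the alternating group on the eight coordinates.

The space $L/2L$ is nondegenerate and has 135, respectively 35, nonzero singular vectors. It is therefore hyperbolic, and so is $L$ by Hensel's lemma. Thus $G_{\mathbb Z/4}\cong\mathrm{SO}(L)/\mu_2$.

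The elements of $H$ are products of an even number of reflections, so they lie in $\mathrm{SO}(L)$. We obtain homomorphisms
$$\bar H\to G(\mathbb Z/4)\to G(\mathbb F_2),$$
where $\bar H=H/\{\pm1\}$ for $D_4$ and $\bar H=H$ for $A_3$. The composite is nontrivial, because $H$ acts nontrivially on $L/2L$ and $\mu_2(\mathbb F_2)=1$. The group $\bar H$ is simple of order $174182400$, respectively $20160$, which is also the order of $G(\mathbb F_2)$ [At]. So the composite is an isomorphism. ∎

Define a cocycle $\kappa:G(\mathbb Z/4)\to\mathfrak g_{\mathbb F_2}$ by
$$s(g\bmod2)=(1+2\kappa(g))\,g,$$
and pull it back to $\Gamma$. Then $\kappa(x_\alpha^2)=e_\alpha$. For an element $z$ of a ring $S$ with $2z=z^2=0$, we get a homomorphism
$$\iota_z:\Gamma\to G(S),\qquad \iota_z(g)=(1+z\kappa(g))\,g.$$
It satisfies $\iota_z(x_\alpha^2)=x_\alpha(2+z)$.

**Lemma 9.** *If $a\in\mathcal A(S)$ conjugates $\iota_z$ to $\iota_{z'}$, then $z=z'$ and $a=1$.*

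*Proof.* Put $I=(z,z')$. By Lemma 2 over $S/I$, we have $\operatorname{lev}(a)\subseteq I$. Since $2I=0$, the element $a$ commutes with $x_\alpha(2)$. Hence $ax_\alpha(z)a^{-1}=x_\alpha(z')$.

Comparing levels gives $(z)=(z')$, so $I^2=0$. Therefore $a$ commutes with $x_\alpha(z)$, and $z=z'$. It also commutes with $1+z\kappa_\alpha$, and hence with $x_\alpha$. By Lemma 2, $a=1$. ∎

**Counterexample.** On $G(\mathbb Z/8)$, which in type $A_3$ is $\mathrm{PGL}_4(\mathbb Z/8)$, put
$$\theta(g)=\bigl(1+4\kappa(g\bmod4)\bigr)\,g.$$
This is a homomorphism because $\kappa$ is a cocycle. Since $\theta(g)\equiv g\pmod 4$, we have $\theta^2=\mathrm{id}$. So $\theta$ is an automorphism of $G(\mathbb Z/8)$, and of $E(\mathbb Z/8)$ by (N).

On $\Gamma$ it induces $\iota_4$, whereas a standard automorphism induces a conjugate of $\iota_0$. By Lemma 9, $\theta$ is not standard, even if conjugation over a larger ring is allowed.

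The step of [B1] that fails for $\theta$ is the local conjugacy statement in §4 of that paper, which for these types is quoted from [B2].

### 6.2. The isomorphisms $\Theta_z$

**Lemma 10.** *For $z\in\mathfrak z(R)$ there is an isomorphism $\Theta_z:G(R_z)\to G(R)$ that sends $x_\alpha$ to $\iota_z(x_\alpha)$ and induces the identity over $R_z/zR=R/zR$.*

*Proof.* Let $B$ be the quotient of $R$ by the ideal generated by all $t^2-t$. This Boolean ring is the ring of locally constant functions $\operatorname{Spec}B\to\mathbb F_2$. Let $W$ be the ring of locally constant functions $\operatorname{Spec}B\to\mathbb Z/4$. Applied pointwise, $s$ gives a section $G(B)\to G(W)$.

For $b\in B$, let $[b]\in W$ be its lift with values in $\{0,1\}$. The product $zb\in R$ is well defined. Since $z$ maps to 0 in $B$, the quotient map $t\mapsto\bar t$ is also a ring homomorphism $R_z\to B$. Define
$$f:R_z\times_BW\to R,\qquad f\bigl(t,\ [\bar t\,]+2[b]\bigr)=t+zb.$$
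This map is multiplicative because $z^2=0$. It is additive because the carry term in $[b]+[b']=[b+b']+2[bb']$ cancels the term $ztt'$ in $t\oplus t'$.

As $G$ is affine, $G(R_z\times_BW)=G(R_z)\times_{G(B)}G(W)$. So we can define a homomorphism
$$\Theta_z(g)=f_*\bigl(g,s(\bar g)\bigr).$$
By smoothness, both $G(R_z)$ and $G(R)$ are extensions of $G(R/zR)$ by $\mathfrak g\otimes zR$. The map $\Theta_z$ induces the identity on the kernel and on the quotient, so it is bijective. Finally, $f(0,2)=z$ gives $\Theta_z(x_\alpha)=(1+z\kappa_\alpha)x_\alpha$. ∎

### 6.3. There are no other exceptions

We need one more classical fact. In our two types, $E(\mathbb F_2)$ is presented by the generators $x_\alpha(t)$, $t\in\mathbb F_2$, with the additivity and commutator relations. This is [S2, §6, Theorem 9], since the universal group over $\mathbb F_2$ has trivial centre.

**Lemma 11.** *Let $\varphi\in\operatorname{Aut}E(R)$ and $S=R_{\mathfrak m}^h$. There are $a\in\mathcal A(S)$ and $z\in\mathfrak z(S)$ such that $\varphi(x_\alpha)=a\,\iota_z(x_\alpha)\,a^{-1}$ for all $\alpha$.*

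*Proof.* Put $\mathfrak n=\mathfrak mS$ and $k=S/\mathfrak n$. If $\operatorname{char}k\ne2$, the argument of §5 gives the claim with $z=0$.

Let $\operatorname{char}k=2$. The cocycle $\kappa$ is not a coboundary over $k$, because $x_\alpha^2$ acts trivially while $\kappa(x_\alpha^2)\ne0$. By Proposition 5,
$$\kappa_\delta^{-\alpha}=\alpha(\kappa_\delta^0)=1\quad\text{whenever }\alpha\perp\delta,\tag{9}$$
and $C=k\kappa$ is a complement to the coboundaries.

By (8) and Lemma 6, there is a conjugate $\psi=a^{-1}\varphi(\cdot)a:E(R)\to G(S)$ that reduces to $\rho_*$ and satisfies
$$\psi(x_\beta)=d_\beta x_\beta,\qquad d_\beta\equiv1+z\kappa_\beta\pmod{\mathfrak nJ},$$
for some $z\in J\subseteq\mathfrak n$. Nakayama's lemma gives $J=zS$. It suffices to show that either $z=0$, or $k=\mathbb F_2$ and $\mathfrak nz=0$.

Fix a root $\alpha$ and $t\in R$. Put $g=\psi(x_\alpha(t))$ and $I=\operatorname{lev}(g)$. Modulo $zI$, the element $g$ commutes with every $d_\beta$, and hence with $x_\beta$ when $(\alpha,\beta)\ge0$. By Lemma 3, $g\equiv x_\alpha(u)\pmod{zI}$ for some lift $u$ of $\rho(t)$. Then $I=uS+zI$, so $I=uS$.

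Now work modulo $\mathfrak nzu$. Write $g=(1+v)x_\alpha(u)$, where $v$ has coefficients in $(zu)$. Choose a root $\delta\perp\alpha$. The fact that $g$ commutes with $d_\delta x_\delta$ becomes
$$x_\alpha(u)\,d_\delta\,x_\alpha(u)^{-1}-d_\delta=\operatorname{ad}(D_\delta v).$$
Lift $\kappa_\delta$ to $\mathfrak g$. The difference $d_\delta-1-z\operatorname{ad}\kappa_\delta$ has entries in $\mathfrak nz$, so it commutes with $x_\alpha(u)$ in our quotient. Therefore
$$z\,(x_\alpha(u)-1)\kappa_\delta=D_\delta v.$$
By (2), the $e_\alpha$-component of the right side is zero. That of the left side is $-z\bigl(u\,\alpha(\kappa_\delta^0)+u^2\kappa_\delta^{-\alpha}\bigr)$. By (9), we conclude that $zu(1+u)\in\mathfrak nzu$ in $S$. Hence
$$zu=0\quad\text{whenever }\rho(t)\ne1.$$

If $k\ne\mathbb F_2$, choose $t$ with $\rho(t)\ne0,1$. Then $u$ is a unit, so $z=0$.

If $k=\mathbb F_2$, we have shown that $\psi(x_\alpha(t))\equiv1$ modulo $\operatorname{Ann}(z)$ for all $\alpha$ and all $t\in\ker\rho$. By the presentation of $E(\mathbb F_2)$, these elements $x_\alpha(t)$ generate $\ker\rho_*$ as a normal subgroup of $E(R)$. By (8) and the surjectivity of $\varphi$, the group $\varphi(\ker\rho_*)$ contains $x_\alpha(\mathfrak m)$. Levels are invariant under conjugation, so $\mathfrak mz=0$, that is, $\mathfrak nz=0$. ∎

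**Proof of Theorem B.** Each map in the theorem is an automorphism of $G(R)$, and of $E(R)$ by (N). By Lemma 9, it is standard exactly when $z=0$.

Conversely, let $\varphi\in\operatorname{Aut}E(R)$. Consider the affine $R$-scheme of pairs $(a,z)$ with $a\in\mathcal A$ and
$$2z=z^2=0,\qquad \varphi(x_\alpha)=a\,\iota_z(x_\alpha)\,a^{-1}\quad(\alpha\in\Phi).$$
By Lemmas 9, 11 and 7, it has an $R$-point $(a,z)$. We have $z\in\mathfrak z(R)$, because the equations $zt^2=zt$ hold in every $R_{\mathfrak m}^h$.

The homomorphism
$$\psi:E(R)\to G(R_z),\qquad \psi(g)=\Theta_z^{-1}\bigl(a^{-1}\varphi(g)a\bigr),$$
fixes every $x_\alpha$. All maximal ideals of $R_z$ contain $z$, so (8) and Lemma 2 show that $\psi$ is induced by a ring homomorphism modulo each of them.

The map $\psi$ is injective, and its image $\Theta_z^{-1}(E(R))$ is normal in $G(R_z)$. The image therefore contains all commutators $[x_\alpha(t),x_\beta]$, and so contains $E(R_z)$. By Proposition 4, $\psi=\sigma_*$ for a ring isomorphism $\sigma:R\to R_z$.

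The passage from $E(R)$ to $G(R)$ is the same as in §5. ∎

## References

[A] E. Abe, *Normal subgroups of Chevalley groups over commutative rings*, Contemp. Math. 83 (1989), 1–17.

[AB] S. Arias-de-Reyna, G. Böckle, *Deformation rings and images of Galois representations*, Algebra Number Theory 20 (2026), no. 4.

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[B1] E. I. Bunina, *Automorphisms of Chevalley groups of different types over commutative rings*, arXiv:1108.0529.

[B2] E. I. Bunina, *Automorphisms of Chevalley groups of types $A_l,D_l,E_l$ over local rings without 1/2*, arXiv:1002.1266.

[B3] E. I. Bunina, *Automorphisms of Chevalley groups over commutative rings*, arXiv:2304.13447.

[BM] E. I. Bunina, D. H. Makadiya, *Automorphisms of twisted Chevalley groups over commutative rings*, arXiv:2610.30314.

[BMP] E. Bunina, A. Miasnikov, E. Plotkin, *The Diophantine problem in Chevalley groups*, arXiv:2304.06259.

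[BT] A. Borel, J. Tits, *Homomorphismes "abstraits" de groupes algébriques simples*, Ann. of Math. 97 (1973), 499–571.

[C] B. Conrad, *Reductive group schemes*, in: Autour des schémas en groupes I, Panoramas et Synthèses 42–43, 2014.

[G] P. Gvozdevsky, *Abstract isomorphisms of isotropic root graded groups over rings*, arXiv:2505.04749.

[H] J. E. Humphreys, *On the automorphisms of infinite Chevalley groups*, Canad. J. Math. 21 (1969), 908–911.

[K] A. A. Klyachko, *Automorphisms and isomorphisms of Chevalley groups and algebras*, arXiv:0708.2256.

[P] V. M. Petechuk, *Automorphisms of matrix groups over commutative rings*, Mat. Sb. 117 (1982), 534–547.

[S1] R. Steinberg, *Automorphisms of finite linear groups*, Canad. J. Math. 12 (1960), 606–615.

[S2] R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1967.

[T] G. Taddei, *Normalité des groupes élémentaires dans les groupes de Chevalley sur un anneau*, Contemp. Math. 55, Part II (1986), 693–710.

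[V] L. N. Vaserstein, *On normal subgroups of Chevalley groups over commutative rings*, Tôhoku Math. J. 38 (1986), 219–230.

[Va] A. Vasiu, *Surjectivity criteria for p-adic representations, Part I*, Manuscripta Math. 112 (2003), 325–355.

[W] A. Weil, *Remarks on the cohomology of groups*, Ann. of Math. 80 (1964), 149–157.
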